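\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\eps}{\epsilon}
\newcommand{\Bad}{\mathbf{Bad}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand\norm[1]{\|#1\|}
\newcommand\idist[1]{\langle#1\rangle}

\begin{document}

\title[Badly approximable targets of sparse sequences]{Dimension bound for badly approximable targets along polynomials and primes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $(a_k)$ be the sequence of values of a non-constant integer polynomial at the positive integers or at the primes. We prove that for almost every $v\in\R^n$ and every $\eps>0$, the targets $w$ with $\liminf_{k} k^{1/n}\idist{a_kv-w}\ge\eps$ form a set of packing dimension less than $n$. The codimension is at least $(n2^n-o(1))\eps^n$ as $\eps\to0$, the value predicted by independent random points, and at least $\frac{n}{n+1}-o(1)$ as $\eps\to\infty$. The same holds for every integer sequence with $a_{k+1}/a_k\ge 1+\kappa/k$, and with arbitrary shifts. The homogeneous dynamics available for $a_k=k$ is replaced by a self-improving incidence estimate.
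\end{abstract}

\maketitle

\section{The main result and its applications}

\subsection{Avoiding a family of tubes}
A shrinking target problem for the dilates of a sequence is a question about tubes in a torus. Fix $n\ge1$, put $\T^n=\R^n/\Z^n$ and $Y=\T^n\times\T^n$, and write $|\cdot|$ for the Haar probability measure on either group. Let $\norm{\cdot}$ be the supremum norm and $\idist{\cdot}$ the corresponding distance to $\Z^n$.

\begin{defi}[Spaced sequence]
Let $0<\kappa\le1$. A sequence $(a_k)_{k\ge1}$ of positive integers is \emph{$\kappa$-spaced} if
\[\log a_{k+1}-\log a_k\ge\kappa/k\qquad\text{for all }k.\]
It is \emph{spaced} if it is $\kappa$-spaced for some $\kappa$.
\end{defi}

There is no upper bound on the growth. Examples are $a_k=k^d$, all increasing convex sequences and all lacunary sequences. Given such a sequence and arbitrary shifts $b_k\in\T^n$, we put
\[\ell_k(v,w)=a_kv+b_k-w\in\T^n.\]
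We call a set $\{\idist{\ell_k}<r\}\subset Y$ a \emph{tube} of slope $a_k$, and we study the sets
\[U(\eps;k_0,N)=\{(v,w)\in Y:\ \idist{\ell_k(v,w)}\ge\eps k^{-1/n}\ \text{ for } k_0\le k<N\}.\]
Tubes of distinct slopes are pairwise independent, which gives $|U(\eps;k_0,N)|\ll 1/\log N$. Full independence would give $|U(\eps;k_0,N)|\asymp N^{-(2\eps)^n}$ for small $\eps$. Our main result is that a power law does hold, with asymptotically the same exponent. The proof uses no information on higher correlations of the sequence.

\begin{thm}[Few points avoid all the tubes]\label{thm:main}
Let $(a_k)$ be $\kappa$-spaced, let $(b_k)$ be arbitrary and let $k_0\ge1$.
\begin{enumerate}
\item There are $\eps_0,C>0$, depending only on $n$ and $\kappa$, such that for $0<\eps\le\eps_0$,
\[N^{-(2\eps)^n(1+C\eps^{1/3})}\ll|U(\eps;k_0,N)|\ll N^{-(2\eps)^n(1-C\eps^{1/3})}.\]
\item For $0<\gamma<\frac n{n+1}$ there is $\eps_1=\eps_1(n,\kappa,\gamma)$ such that for $\eps\ge\eps_1$,
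\[|U(\eps;k_0,N)|\ll N^{-\gamma/n}.\]
\end{enumerate}
The implied constants do not depend on $N$.
\end{thm}

\subsection{An application to Diophantine approximation}
For $v\in\T^n$ let
\[\Bad^\eps(v)=\{w\in\T^n:\ \liminf_{k\to\infty}k^{1/n}\idist{a_kv+b_k-w}\ge\eps\}.\]
We bound the packing dimension $\dim_P$ of this set, and hence also its Hausdorff dimension $\dim_H$.

\begin{thm}[Spaced sequences have few bad targets]\label{thm:app}
Let $(a_k)$ be spaced and let $(b_k)$ be arbitrary. For almost every $v\in\T^n$:
\begin{enumerate}
\item $\dim_P\Bad^\eps(v)<n$ for every $\eps>0$;
\item $\dim_P\Bad^\eps(v)\le n-(n2^n-o(1))\eps^n$ as $\eps\to0$;
\item $\dim_P\Bad^\eps(v)\le\frac{n^2}{n+1}+o(1)$ as $\eps\to\infty$.
\end{enumerate}
The bounds are uniform over a set of $v$ of full measure.
\end{thm}

\begin{cor}[Polynomials and primes]\label{cor:primes}
Let $P\in\Z[x]$ be non-constant and let $p_k$ be the $k$-th prime. The conclusions of Theorem~\ref{thm:app} hold for $a_k=P(k)$ and for $a_k=P(p_k)$.
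\end{cor}

For instance, for almost every real $v$, both
\[\liminf_{k\to\infty}k\idist{k^2v-w}\qquad\text{and}\qquad\liminf_{p\to\infty}\frac{p}{\log p}\idist{pv-w}\]
are finite for all $w$ outside a set of dimension at most $\frac12$. Both are less than $\eps$ outside a set of dimension at most $1-2\eps+o(\eps)$.

Here is how this relates to earlier work. For $a_k=k$ and $b_k=0$, the bound $\dim_H\Bad^\eps(v)<n$ is the theorem of Lim, de Saxc\'e and Shapira \cite{LSS}, proved by an entropy argument on the space of grids. In that case the vectors $v$ for which the bound holds were characterized in \cite{BKLR} for $n=1$, and in \cite{KKL} in general, with an effective codimension. These arguments rest on the renormalization of the sequence $kv$ by a diagonal flow or by continued fractions, which is not available for squares or primes.

For general sequences the question is a form of Dvoretzky's covering problem \cite{Dvo}. Pairwise independence shows that $\Bad^\eps(v)$ is null for almost every $v$, as in the doubly metric theorem of \cite[Chapter VII]{Cas}. Hauke, Shubin, Stefanescu and Zafeiropoulos \cite{HSSZ} study the covering problem for dilates of lacunary sequences, and they ask about sequences such as the squares and higher powers. For the squares and for the primes we know of no earlier bound below $n$ for the dimension of $\Bad^\eps(v)$.

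Two questions remain open. We do not show that $\Bad^\eps(v)$ is empty for large $\eps$, which would settle the covering problem for these sequences up to a constant. Nor do we prove an almost sure lower bound for the dimension when $b_k=0$. The constant in Theorem~\ref{thm:app}(2) cannot, however, be improved in the generality stated; see Section~\ref{sec:ex}.

\subsection{Outline of the proof of Theorem~\ref{thm:main}}
We remove the tubes in dyadic blocks. If the measure of the surviving set $E$ has decayed slowly so far, then $E$ is \emph{thick}, in the sense that its neighbourhoods are not much larger than $E$ itself. We must show that the next block removes the expected proportion of $E$. A second moment computation on $Y$ does not show this, because $E$ is polynomially small. We prove instead that the second moment bounds localize to every thick set.

Two estimates are played against each other. The first is a form of the high-low method of Guth, Solomon and Wang \cite{GSW}, which Cohen, Pohoata and Zakharov \cite{CPZ} used for incidence lower bounds. It bounds the fluctuation of the number of tubes by the overlap of nearly parallel tubes. The second is in the spirit of C\'ordoba's argument \cite{Cor}. It bounds this overlap by the overlap of wider tubes on a neighbourhood of $E$, which is in turn a main term plus a fluctuation. Each passage through this loop gains a factor because nearly parallel pairs are rare, and loses one because $E$ has been enlarged. The gain is the larger of the two as long as $E$ has codimension less than $\frac n{n+1}$.

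\subsection{Plan of the paper}
Section~\ref{sec:thick} contains the incidence estimate for thick sets. Section~\ref{sec:mt} derives Theorem~\ref{thm:main} from it. The Diophantine consequences are proved in Section~\ref{sec:dio}, where we also bound the dimension of the set of exceptional $v$. Section~\ref{sec:ex} concerns sharpness.

\section{Tubes crossing a thick set}\label{sec:thick}

In this section and the next, implied constants depend only on $n$, $\kappa$ and the exponent $\gamma$.

\subsection{Kernels}
Let $\Pi$ be the Poisson kernel of $\R^n$, so that $\Pi(y)\asymp(1+\norm y)^{-n-1}$. Fix an even Schwartz function $\psi\ge0$ of integral $1$ with $\hat\psi$ supported in $(-1,1)^n$, and put $\omega=\psi*\Pi$. Then $\omega\asymp\Pi$. For $r>0$ define a probability density on $\T^n$ by
\begin{equation}\label{eq:omega}
\omega_r(y)=\sum_{m\in\Z^n}r^{-n}\omega\Big(\frac{y+m}r\Big)\asymp\sum_{m\in\Z^n}\frac r{(r+\norm{y+m})^{n+1}}.
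\end{equation}
Its Fourier coefficients $\hat\omega(rh)$ vanish for $\norm h\ge1/r$. Let $u_s$ be the density of the image in $\T^n$ of the uniform probability measure on $[-s,s]^n$.

\begin{lem}\label{lem:kernel}\quad
\begin{enumerate}
\item If $r\le s$ then $\omega_r*u_s\ll\omega_r*\omega_s\ll\omega_s$. If $f\ge0$ is supported in $\{\idist y\le s\}$ then $f*u_s\ll(\int f)\,\omega_s$.
\item We have $\omega_s\ll1+s^{-n}$. If $r\le s\le\idist y$ then $\omega_r(y)\ll(r/s)\,\omega_s(y)$.
\item For each $r$ one can write $\omega_r-1=\sum_s g_s$, where $s$ runs over the numbers $2^ir<2$ with $i\ge0$. Here $g_s$ is a trigonometric polynomial whose frequencies satisfy $\norm h\ge\frac1{2s}$, and $|g_s|\ll\omega_s$.
\end{enumerate}
\end{lem}

\begin{proof}
The dilates of the Poisson kernel satisfy $\Pi_r*\Pi_s=\Pi_{r+s}\le2\Pi_s$ for $r\le s$, so $\omega_r*\omega_s\ll\omega_s$. By \eqref{eq:omega} we have $u_s\ll\omega_s$, and $\omega_s(y+y')\ll\omega_s(y)$ when $\idist{y'}\le s$. This proves (1). Part (2) is read off from \eqref{eq:omega}.

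For (3), take a smooth $\chi$ equal to $1$ on $\{\norm\xi\le1\}$ and to $0$ on $\{\norm\xi\ge2\}$, and put $\hat g_s(h)=\hat\omega(rh)(\chi(sh)-\chi(2sh))$. The sum telescopes to $\omega_r-1$. A Schwartz function is $O(\omega)$, so $|g_s|\ll\omega_r*\omega_s\ll\omega_s$.
\end{proof}

\subsection{The incidence estimate}
Fix $N,A\ge1$ and a set $T$ of at most $N$ indices. For $t\in T$ let $\ell_t(v,w)=a_tv+b_t-w$, where the $b_t\in\T^n$ are arbitrary and the $a_t$ are integers with
\[a_t\ge A,\qquad d(t,t'):=\min(1,|\log a_t-\log a_{t'}|)\ge\kappa/N\quad\text{for }t\ne t'.\]
Put $\rho=N^{-1/n}$, and for $\sigma\ge0$ let
\[Q_\sigma=\{(v,w)\in Y:\ \idist v\le\sigma/A,\ \idist w\le\sigma\}.\]
Fix $0<\gamma<\frac n{n+1}$ and put $\beta=1-\frac{n+1}n\gamma>0$. A finite union of boxes $E\subset Y$ is called \emph{thick with constant $M$} if
\[|E+Q_\sigma|\le m(\sigma):=M(\sigma/\rho)^\gamma\qquad\text{for all }\sigma\ge\rho.\]
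This property passes to subsets and to translates of $E$. It does not involve the shifts $b_t$.

\begin{prop}[Second moments on thick sets]\label{prop:key}
Let $E$ be thick with constant $M$.
\begin{enumerate}
\item If $r\ge\rho$ and $|c_t|\le1$, then
\[\int_E\Big|\sum_{t\in T}c_t\,(\omega_r(\ell_t)-1)\Big|^2\ll N^2M\,(Nr^n)^{-\beta}.\]
\item If the functions $f_t\ge0$ are supported in $\{\idist y\le\rho\}$ and $\int f_t\le\lambda/N$, then
\[\int_E\sum_tf_t(\ell_t)\ll\lambda M,\qquad\int_E\sum_{t\ne t'}f_t(\ell_t)f_{t'}(\ell_{t'})\ll\lambda^2M.\]
\end{enumerate}
\end{prop}

For $F\ge0$ on $Y$ and $0<\theta\le1$, we write
\[[F]_\sigma=\sup_{z\in Y}\int_{E+Q_\sigma+z}F,\qquad X_{\theta,r}=\sum_{d(t,t')\le\theta}\omega_r(\ell_t)\,\omega_r(\ell_{t'}).\]
The sum includes the terms $t=t'$. In particular $X_{1,r}=(\sum_t\omega_r(\ell_t))^2$. The proof of the proposition relies on two lemmas.

\begin{lem}[Widening tubes]\label{lem:widen}
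Let $G\subset Y$ be a finite union of boxes and let $f,f'\ge0$ be functions on $\T^n$. Let $\ell=av+b-w$ and $\ell'=a'v+b'-w$, where $a'>a\ge A$ are integers. If $0<d\le\min(1,\log(a'/a))$ and $0<s,s'\le R$, then
\begin{align}
\int_Gf(\ell)&\le\int_{G+Q_s}(f*u_s)(\ell),\label{eq:widen1}\\
\int_Gf(\ell)f'(\ell')&\le\int_{G+Q_{3R/d}}(f*u_s)(\ell)\,(f'*u_{s'})(\ell').\label{eq:widen2}
\end{align}
\end{lem}

\begin{proof}
For $F\ge0$ and $z\in Q_\sigma$ we have $\int_GF\le\int_{G+Q_\sigma}F(\cdot+z)$. Averaging over $z=(0,y)$ with $y\in[-s,s]^n$ gives \eqref{eq:widen1}.

For $y\in[-s,s]^n$ and $y'\in[-s',s']^n$, put $x=(y'-y)/(a'-a)\in\R^n$ and $z=(x,ax-y)$. Translation by $z$ adds $y$ to $\ell$ and $y'$ to $\ell'$. Since $a'-a\ge da$, we have $\norm x\le2R/(dA)$ and $\norm{ax-y}\le3R/d$. Thus $z\in Q_{3R/d}$, and averaging over $y$ and $y'$ gives \eqref{eq:widen2}.
\end{proof}

\begin{lem}[Local orthogonality]\label{lem:orth}
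Let $g_s$ be as in Lemma~\ref{lem:kernel}(3), let $\cJ$ be a partition of $T$, and let $|c_t|\le1$. For $\sigma\ge0$ and $0<\theta'\le1$,
\[\Big[\sum_{J\in\cJ}\Big|\sum_{t\in J}c_tg_s(\ell_t)\Big|^2\Big]_\sigma\ll[X_{\theta',s}]_{\sigma+4s/\theta'}.\]
\end{lem}

\begin{proof}
Put $\tau=4s/\theta'$ and $\Psi(v,w)=\omega_{\tau/A}(v)\,\omega_\tau(w)$. For $G=E+Q_\sigma+z$ let $\Phi=1_{G+Q_\tau}*\Psi$. Then $\Phi\ge0$, and $\Phi\ge\int_{Q_\tau}\Psi\gg1$ on $G$. It therefore suffices to bound the integral of the sum of squares against $\Phi$.

The frequencies $(p,q)$ of $\Phi$ satisfy $\norm p<A/\tau$ and $\norm q<1/\tau$. Those of $g_s(\ell_t)\overline{g_s(\ell_{t'})}$ are of the form $(a_th-a_{t'}h',\,h'-h)$ with $\norm h,\norm{h'}\ge\frac1{2s}$. Suppose that this product has non-zero integral against $\Phi$, and by symmetry that $a_t\le a_{t'}$. Then for some such $h$ and $h'$,
\[\frac{a_{t'}-a_t}{2s}\le\norm{a_{t'}h'-a_th}+a_t\norm{h-h'}<\frac{2a_t}\tau.\]
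Hence $a_{t'}/a_t<1+\theta'$, and $d(t,t')\le\theta'$. As $|g_s|\ll\omega_s$, the terms that remain contribute $O(\int\Phi X_{\theta',s})$. Finally, $\Phi$ is an average of indicator functions of translates of $G+Q_\tau$, so $\int\Phi X_{\theta',s}\le[X_{\theta',s}]_{\sigma+\tau}$.
\end{proof}

\subsection{Closing the loop}

\begin{proof}[Proof of Proposition~\ref{prop:key}]
Let $K\ge1$ be a parameter. Until it is chosen, implied constants do not depend on it. For $0<\theta\le1$ put
\[R(\theta)=\rho\,(K/\theta)^{1/n},\qquad W(\theta)=R(\theta)/\theta=\rho K^{1/n}\theta^{-\frac{n+1}n}.\]
Call a triple $(\theta,r,\sigma)$ \emph{admissible} if $\kappa/N\le\theta\le1$, $r\ge R(\theta)$ and $\sigma\ge W(\theta)$. Let $\Lambda\ge1$ be minimal such that
\begin{equation}\label{eq:Lambda}
[X_{\theta,r}]_\sigma\le\Lambda N^2\theta\,m(\sigma)\qquad\text{for all admissible triples.}
\end{equation}
It is finite, because $X_{\theta,r}\ll N^4$ for $r\ge\rho$. We will show that $\Lambda\ll1$ for a suitable $K$.

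The cost of enlarging $E$ is controlled by the following inequality. If $\eta\le\theta\le1$ and $\sigma\ge W(\theta)$, then $W(\eta)\le\sigma(\theta/\eta)^{(n+1)/n}$, and so
\begin{equation}\label{eq:cost}
\eta\,m(\sigma+10W(\eta))\ll\theta\,m(\sigma)\,(\eta/\theta)^\beta.
\end{equation}

\noindent\textbf{Claim 1.} \emph{Let $0<\theta'\le\theta\le1$ and $\sigma\ge W(\theta)$. Define $s$ by $Ns^n\theta'=1$, and assume $s<2$. Then, with $\sigma'=\sigma+4s/\theta'$,}
\[[X_{\theta',s}]_{\sigma'}\ll\Lambda N^2\theta\,m(\sigma)\,(\theta'/\theta)^\beta.\]

Note that $s\le R(\theta')$ and $\sigma'\le\sigma+4W(\theta')$. Sort the pairs $t\ne t'$ in $X_{\theta',s}$ into classes $\eta/2<d(t,t')\le\eta$, where $\eta=2^{-i}\theta'$ and $i\ge0$. A class is empty unless $\eta\ge\kappa/N$. Apply \eqref{eq:widen2} to each pair of a class, with both widths equal to $R(\eta)\ge s$. By Lemma~\ref{lem:kernel}(1), \eqref{eq:Lambda} and \eqref{eq:cost}, the class contributes
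\[\ll[X_{\eta,R(\eta)}]_{\sigma+10W(\eta)}\ll\Lambda N^2\theta\,m(\sigma)\,(\eta/\theta)^\beta.\]
The sum over $\eta$ is geometric and has the required size.

For the terms $t=t'$ we use $\omega_s^2\ll s^{-n}\omega_s=N\theta'\omega_s$. Put $\sigma''=\sigma+10W(\theta')$, so that $\sigma''\ge\sigma'+R(\theta')$ and the triple $(1,R(\theta'),\sigma'')$ is admissible. By \eqref{eq:widen1}, Lemma~\ref{lem:kernel}(1) and the Cauchy--Schwarz inequality,
\[\Big[\sum_t\omega_s(\ell_t)\Big]_{\sigma'}\ll m(\sigma'')^{1/2}\,[X_{1,R(\theta')}]_{\sigma''}^{1/2}\le\Lambda N\,m(\sigma'').\]
These terms thus contribute $O(\Lambda N^2\theta'm(\sigma''))$, and \eqref{eq:cost} completes the proof of Claim 1.

\smallskip
\noindent\textbf{Claim 2.} \emph{Let $0<\theta\le1$, $Nr^n\theta\ge1$ and $\sigma\ge W(\theta)$. For any partition $\cJ$ of $T$ and any $|c_t|\le1$,}
\[\Big[\sum_{J\in\cJ}\Big|\sum_{t\in J}c_t(\omega_r(\ell_t)-1)\Big|^2\Big]_\sigma\ll\Lambda N^2\theta\,m(\sigma)\,(Nr^n\theta)^{-\beta}.\]

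Write $\omega_r-1=\sum_sg_s$. For each $s$, apply Lemma~\ref{lem:orth} and then Claim 1, with $\theta'=1/(Ns^n)\le\theta$. This bounds the expression with $g_s$ in place of $\omega_r-1$ by
\[O\big(\Lambda N^2\theta\,m(\sigma)\,(Ns^n\theta)^{-\beta}\big).\]
The square roots of these bounds form a geometric series, so Claim 2 follows from Minkowski's inequality.

\smallskip
Now let $(\theta,r,\sigma)$ be admissible. If $\theta=1$, let $\cJ=\{T\}$. Otherwise partition $T$ according to the interval $[i\theta,(i+1)\theta)$, $i\in\Z$, that contains $\log a_t$. Each $J\in\cJ$ has $O(N\theta)$ elements, so $\sum_J(\#J)^2\ll N^2\theta$. A pair with $d(t,t')\le\theta$ lies in one part or in two adjacent parts. Therefore
\[X_{\theta,r}\le3\sum_J\Big(\sum_{t\in J}\omega_r(\ell_t)\Big)^2\ll N^2\theta+\sum_J\Big|\sum_{t\in J}(\omega_r(\ell_t)-1)\Big|^2.\]
Since $Nr^n\theta\ge K$, Claim 2 yields
\[\Lambda\ll1+K^{-\beta}\Lambda.\]
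We fix $K$ large in terms of $n,\kappa,\gamma$ and conclude that $\Lambda\ll1$.

Part (1) is now Claim 2 with $\theta=1$, $\sigma=W(1)$ and $\cJ=\{T\}$.

For (2), recall that $f_t*u_s\ll(\lambda/N)\omega_s$ for $s\ge\rho$. The first bound follows from \eqref{eq:widen1} with $s=R(1)=W(1)$, the Cauchy--Schwarz inequality and \eqref{eq:Lambda}. For the second, use the classes $\eta/2<d(t,t')\le\eta$ with $\eta=2^{-i}\le1$. By \eqref{eq:widen2} and \eqref{eq:Lambda}, a non-empty class contributes
\[\ll(\lambda/N)^2\,[X_{\eta,R(\eta)}]_{6W(\eta)}\ll\lambda^2\eta\,m(6W(\eta))\ll\lambda^2M\eta^\beta,\]
and it remains to sum over $\eta$.
\end{proof}

\section{Proof of the main theorem}\label{sec:mt}

\subsection{Surviving cells}
As in the method of Peres and Schlag \cite{PS}, we approximate the surviving sets by unions of dyadic cells. For $j\ge0$ put
\[I_j=\Z\cap[2^j,2^{j+1}),\qquad N_j=2^{j+2},\qquad\rho_j=N_j^{-1/n},\qquad A_j=a_{2^j}.\]
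The assumptions of Section~\ref{sec:thick} hold with $N=N_j$, $A=A_j$ and any $T\subset I_j\cup I_{j+1}$. We refer to this choice as \emph{level $j$}, and write $Q^j_\sigma$ for the corresponding boxes. Let
\[H_j(\eps)=\bigcup_{k\in I_j}\{\idist{\ell_k}<\eps k^{-1/n}\}.\]

Fix $\eps>0$, $j_0\ge0$ and $0<\delta\le1$, and put $\sigma_j=\delta\rho_j$. A \emph{cell of generation $j$} is the product of a dyadic cube in $v$ with side in $(\frac12\sigma_j/A_j,\sigma_j/A_j]$ and a dyadic cube in $w$ with side in $(\frac12\sigma_j,\sigma_j]$. The generations form nested partitions of $Y$.

Let $S_j=Y$ for $j\le j_0$. For $j\ge j_0$, let $S_{j+1}$ be the union of the cells of generation $j+1$ that lie in $S_j$ and are not contained in $H_j(\eps)$. For $k\in I_j$, the map $\ell_k$ varies by at most $2\sigma_{j+1}\le2\delta k^{-1/n}$ on such a cell. Hence, for $j\ge j_0$,
\begin{gather}
S_j\smallsetminus H_j(\eps)\subset S_{j+1}\subset S_j\smallsetminus H_j(\eps-2\delta),\label{eq:step}\\
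U(\eps;2^{j_0},2^j)\subset S_j\subset U(\eps-2\delta;2^{j_0},2^j).\label{eq:sandwich}
\end{gather}
The set $U(\eps;k_0,N)$ increases with $k_0$ and decreases with $N$, so it is enough to estimate
\[x_j=|S_j|.\]
The history of this sequence is recorded by
\[M_j=\max_{0\le j'\le j}2^{-\gamma(j-j')/n}x_{j'}\ \ge x_j.\]

\begin{lem}\label{lem:thick}
Let $i\ge j$ and suppose $\rho_i\le\sigma_j$. Then $\tilde S_j=S_j+Q^j_{\sigma_j}$ is thick at level $i$ with constant $O(M_j)$.
\end{lem}

\begin{proof}
Let $\sigma\ge\rho_i$. If $j'\le j$ and $\sigma\le\sigma_{j'}$, then $\tilde S_j+Q^i_\sigma\subset S_{j'}+Q^{j'}_{2\sigma_{j'}}$, because $A_i\ge A_j\ge A_{j'}$. The latter set has measure $O(x_{j'})$. Take the largest such $j'$. If there is none, take $j'=0$; the bound $O(x_{j'})$ still holds, since $x_0=1$. In all cases
\[2^{(j-j')/n}\le2\max(1,\sigma/\sigma_j)\le2\sigma/\rho_i,\]
and so $x_{j'}\ll M_j(\sigma/\rho_i)^\gamma$.
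\end{proof}

\subsection{Wide tubes}

\begin{proof}[Proof of Theorem~\ref{thm:main}(2)]
Take $\delta=1$ and $j\ge j_0$, and put $D_r=2^{-j}\sum_{k\in I_j}\omega_r(\ell_k)$. Let $s=(\eps-2)\rho_j$. By \eqref{eq:step}, on $S_{j+1}$ we have $\idist{\ell_k}\ge s$ for all $k\in I_j$. By Lemma~\ref{lem:kernel}(2) there is $c=c(n)\in(0,1)$ such that $D_{cs}\le\frac14D_s$ on $S_{j+1}$. So at each point of $S_{j+1}$, either $D_{cs}\le\frac12$ or $D_s\ge2$.

For large $\eps$ we have $cs\ge\rho_j$. Lemma~\ref{lem:thick} and Proposition~\ref{prop:key}(1) at level $j$ give
\[x_{j+1}\le4\int_{S_j}\big((D_{cs}-1)^2+(D_s-1)^2\big)\ll\eps^{-n\beta}M_j.\]
If $\eps\ge\eps_1(n,\kappa,\gamma)$, then $x_{j+1}\le2^{-\gamma/n}M_j$, and hence $M_{j+1}=2^{-\gamma/n}M_j$. Thus $x_j\le2^{-\gamma(j-j_0)/n}$, and \eqref{eq:sandwich} finishes the proof.
\end{proof}

\subsection{Narrow tubes}
For the rest of the section we take $\gamma=\frac14$, so that $\beta\ge\frac12$, and we assume that $\eps$ is small in terms of $n$ and $\kappa$. Put
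\[\delta=\eps^2,\qquad\lambda=(2\eps)^n,\qquad l=\lceil n(n+8)\log_2(1/\eps)\rceil.\]
Then
\begin{equation}\label{eq:lag}
\rho_i\le\eps^{n+6}\sigma_j\qquad\text{for }i\ge j+l.
\end{equation}
Let $\eps'$ be either $\eps$ or $\eps-2\eps^2$. Let $f_k$ be the indicator function of $\{\idist y<\eps'k^{-1/n}\}$, and put
\[Z_i=\sum_{k\in I_i}f_k(\ell_k),\qquad\mu_i=\int_YZ_i=(2\eps')^n\sum_{k\in I_i}\frac1k.\]
Note that $(1-2\eps)^n\lambda\log2\le\mu_i\le\lambda$.

\begin{lem}\label{lem:moments}
For $i\ne i'$, both at least $j+l$,
\begin{gather}
\int_{S_j}Z_i(Z_i-1)\ll\lambda^2M_j,\qquad\int_{S_j}Z_iZ_{i'}\ll\lambda^2M_j,\label{eq:second}\\
\int_{S_j}Z_i=\mu_ix_j+O(\eps\lambda M_j).\label{eq:first}
\end{gather}
\end{lem}

\begin{proof}
By \eqref{eq:lag} and Lemma~\ref{lem:thick}, the set $\tilde S_j$ is thick with constant $O(M_j)$ at every level $i\ge j+l$. For $k\in I_i\cup I_{i+1}$, the function $f_k$ is supported in $\{\idist y\le\rho_i\}$ and $\int f_k\le4\lambda/N_i$. Proposition~\ref{prop:key}(2) therefore gives the first bound in \eqref{eq:second}, and the second bound when $|i-i'|=1$. It also gives
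\begin{equation}\label{eq:L2}
\int_{S_j+z}Z_i^2\ll\lambda M_j\qquad\text{for all }z\in Y.
\end{equation}

Suppose next that $i'\le i-2$. For $k'\in I_{i'}$ and $k\in I_i$ we have $\log(a_k/a_{k'})\ge\kappa/2$. Apply \eqref{eq:widen2} with $A=A_j$, $d=\kappa/2$ and widths $\rho_{i'}$ and $\rho_i$. Since $6\rho_{i'}/\kappa\le\sigma_j$, we obtain
\[\int_{S_j}Z_iZ_{i'}\ll\lambda^2\int_{\tilde S_j}F_iF_{i'},\qquad\text{where }F_i=2^{-i}\sum_{k\in I_i}\omega_{\rho_i}(\ell_k).\]
Proposition~\ref{prop:key}(1) at levels $i$ and $i'$ shows that $F_i^2$ and $F_{i'}^2$ have integral $O(M_j)$ on $\tilde S_j$. This completes the proof of \eqref{eq:second}.

For \eqref{eq:first}, put $r=\eps^{-4}\rho_i$. Let $\bar Z_i=\sum_{k\in I_i}(f_k*\omega_r)(\ell_k)$, which is the convolution of $Z_i$ with $\omega_r$ in the variable $w$. Then $\bar Z_i-\mu_i$ is the average over $y\in[-1,1]^n$ of
\[\sum_{k\in I_i}\Big(\int f_k\Big)\big(\omega_r(\ell_k+\eps'k^{-1/n}y)-1\big).\]
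For each $y$, apply Proposition~\ref{prop:key}(1) with the shifts $b_k+\eps'k^{-1/n}y$. Together with the Cauchy--Schwarz inequality, this gives
\[\Big|\int_{S_j}\bar Z_i-\mu_ix_j\Big|\ll\lambda M_j(N_ir^n)^{-\beta/2}\le\eps\lambda M_j.\]

Since $S_j$ is a union of cells, its symmetric difference with $S_j+(0,y)$ has measure $O(x_j\idist y/\sigma_j)$. By \eqref{eq:L2}, the Cauchy--Schwarz inequality and \eqref{eq:omega},
\[\Big|\int_{S_j}(Z_i-\bar Z_i)\Big|\ll\lambda^{1/2}M_j\int_{\T^n}\Big(\frac{\idist y}{\sigma_j}\Big)^{1/2}\omega_r(y)\,dy\ll\lambda^{1/2}M_j\Big(\frac r{\sigma_j}\Big)^{1/2}.\]
By \eqref{eq:lag} we have $r/\sigma_j\le\eps^{n+2}$, so this is also $O(\eps\lambda M_j)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(1)]
For the upper bound take $\eps'=\eps-2\eps^2$ and $L=\lceil\eps^{-1/2}\rceil$. Fix $j\ge j_0$ and let $Z=\sum_{j+l\le i<j+L}Z_i$. By \eqref{eq:step}, $Z$ vanishes on $S_{j+L}$. Since $1_{\{Z=0\}}\le1-Z+Z(Z-1)$, Lemma~\ref{lem:moments} gives
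\[x_{j+L}\le\Big(1-\sum_{j+l\le i<j+L}\mu_i\Big)x_j+O(L\eps\lambda+L^2\lambda^2)M_j.\]
The coefficient of $x_j$ is positive, and $x_j\le M_j$. Each of $l/L$, $\eps$ and $L\lambda$ is $O(\eps^{1/3})$. Hence, for a suitable constant $C$,
\[x_{j+L}\le(1-L\nu\log2)M_j\le2^{-L\nu}M_j,\qquad\nu=\lambda(1-C\eps^{1/3}).\]
For small $\eps$ we have $0<\nu\le\gamma/n$.

We claim that $x_j\le2^{-\nu(j-j_0-L)}$ for all $j$. This is trivial for $j<j_0+L$. If it holds up to some $j\ge j_0$, then $M_j$ obeys the same bound because $\nu\le\gamma/n$, and so the claim holds at $j+L$. The upper bound now follows from \eqref{eq:sandwich}.

For the lower bound take $\eps'=\eps$ and $j_0=0$. We prove by induction on $i$ that
\begin{equation}\label{eq:lower}
x_{i+1}\ge(1-\mu_i-\eps^{1/3}\lambda)\,x_i.
\end{equation}
Assume this for all smaller indices, and let $j=\max(0,i-l)$. Each factor in \eqref{eq:lower} is at least $1-2\lambda\ge2^{-\gamma/n}$. Hence $M_j=x_j\le(1+O(l\lambda))x_i$. The estimate \eqref{eq:first} holds, trivially so if $j=0$. By \eqref{eq:step},
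\[x_{i+1}\ge x_i-\int_{S_j}Z_i\ge\big(1-\mu_i-O(\eps\lambda+l\lambda^2)\big)x_i,\]
which implies \eqref{eq:lower} for small $\eps$.

As $\sum_{i<j}\mu_i\le\lambda(1+j\log2)$, we obtain $x_j\gg2^{-j\lambda(1+O(\eps^{1/3}))}$. By \eqref{eq:sandwich} this is a lower bound for $|U(\eps-2\eps^2;1,2^j)|$. Passing from $\eps-2\eps^2$ to $\eps$ only changes the constant $C$.
\end{proof}

\section{Diophantine approximation}\label{sec:dio}

\subsection{From measure to dimension}
Let $U_v(\eps;k_0,N)\subset\T^n$ denote the fibre of $U(\eps;k_0,N)$ over $v$.

\begin{lem}\label{lem:dim}
Let $0<\eps'<\eps$, $0<\nu\le1$ and $v\in\T^n$. Suppose that for each $k_0$ we have $|U_v(\eps';k_0,2^j)|\le j^22^{-\nu j}$ for all large $j$. Then $\dim_P\Bad^\eps(v)\le n-n\nu$.
\end{lem}

\begin{proof}
Pick $\eps''\in(\eps',\eps)$. The set $\Bad^\eps(v)$ is covered by the countably many sets $B_{k_0}=\bigcap_NU_v(\eps'';k_0,N)$. The neighbourhood of $B_{k_0}$ of radius $(\eps''-\eps')2^{-j/n}$ lies in $U_v(\eps';k_0,2^j)$. Hence $B_{k_0}$ has upper box dimension at most $n-n\nu$.
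\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:app}]
Suppose that $|U(\eps';k_0,N)|\ll N^{-\nu}$ for every $k_0$. By Markov's inequality and the Borel--Cantelli lemma, almost every $v$ satisfies the hypothesis of Lemma~\ref{lem:dim}. We apply this to the upper bounds of Theorem~\ref{thm:main}, for all rational $\eps'$ and $\gamma$ at once.

Taking $\eps'\in(\eps-\eps^2,\eps)$ proves (2), with $O(\eps^{1/3})$ in place of $o(1)$. Part (1) follows, because $\Bad^\eps(v)$ decreases as $\eps$ grows. Letting $\gamma\to\frac n{n+1}$ proves (3).
\end{proof}

\subsection{Polynomials and primes}

\begin{proof}[Proof of Corollary~\ref{cor:primes}]
Replacing $v$ by $-v$ if necessary, we may assume that $P$ has positive leading coefficient. Then $P(x)>0$ and $(\log P)'(x)\ge\frac1{2x}$ for large $x$. Deleting finitely many terms of a sequence does not change $\Bad^\eps(v)$, and after such a deletion $(P(k))$ is spaced.

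For the primes we use the upper bound sieve \cite[Theorem 3.11]{HR}: uniformly in $h\ge1$,
\[\#\{p\le x:\ p+h\text{ is prime}\}\ll\frac h{\varphi(h)}\,\frac x{\log^2x}.\]
Let $\eta>0$ be small. Sum over $h\le\eta\log x$, using $\sum_{h\le H}h/\varphi(h)\ll H$. This shows that the indices $k$ with $p_{k+1}-p_k\ge\eta\log p_k$ have lower density at least $1-c\eta$, for an absolute constant $c$. Enumerate them as $k_1<k_2<\cdots$. For large $m$,
\[\log P(p_{k_{m+1}})-\log P(p_{k_m})\ge\tfrac12\log\Big(1+\frac{\eta\log p_{k_m}}{p_{k_m}}\Big)\gg\frac\eta{k_m}\gg\frac\eta m.\]
So $(P(p_{k_m}))_m$ is spaced once finitely many terms are deleted.

A target that is $\eps$-bad for the full sequence is $(1-c\eta)^{1/n}\eps$-bad for this subsequence, with the shifts $b_{k_m}$. Theorem~\ref{thm:app} for one value of $\eta$ gives (1) and (3). Letting $\eta$ tend to $0$ along a sequence gives (2).
\end{proof}

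\subsection{Exceptional vectors}
For sequences of polynomial growth, the exceptional set of $v$ is also small in dimension.

\begin{thm}[Few vectors have many bad targets]\label{thm:exc}
Suppose that $(a_k)$ is spaced with $a_k\ll k^D$, or that it is one of the sequences of Corollary~\ref{cor:primes}. For every $\eps>0$ there is $\delta>0$ such that
\[\dim_H\{v\in\T^n:\ \dim_P\Bad^\eps(v)>n-\delta\}\le n-\delta.\]
\end{thm}

\begin{proof}
By the previous proof we may assume that $(a_k)$ is spaced. By Theorem~\ref{thm:main} there is $0<\nu\le1$ such that $|U(\eps/4;k_0,N)|\ll N^{-2\nu}$ for every $k_0$. Let
\[V(k_0,N)=\{v:\ |U_v(\eps/2;k_0,N)|>N^{-\nu}\}.\]
If $N$ is large and $\idist{v-v'}\le N^{-D-2}$, then $U_v(\eps/2;k_0,N)\subset U_{v'}(\eps/4;k_0,N)$. By Markov's inequality, the $N^{-D-2}$-neighbourhood of $V(k_0,N)$ has measure $O(N^{-\nu})$. Thus $V(k_0,N)$ is covered by $O(N^{n(D+2)-\nu})$ cubes of side $N^{-D-2}$. It follows that
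\[\dim_H\bigcup_{k_0}\limsup_{j\to\infty}V(k_0,2^j)\le n-\frac\nu{D+2}.\]
For $v$ outside this set, Lemma~\ref{lem:dim} gives $\dim_P\Bad^\eps(v)\le n-n\nu$.
\end{proof}

\section{Examples}\label{sec:ex}

Some vectors have to be excluded from Theorem~\ref{thm:app}. If $b_k=0$ and $v$ is rational, then $\Bad^\eps(v)$ contains all but finitely many points of $\T^n$.

The two bounds in Theorem~\ref{thm:main}(1) agree to first order, for every spaced sequence and all shifts. The following example shows that the resulting bound on the dimension is also optimal to first order.

\begin{prop}[Shifts with many bad targets]
Let $n=1$ and let $(a_k)$ be spaced. There are shifts $(b_k)$ such that, for almost every $v$,
\[1-2\eps\le\dim_H\Bad^\eps(v)\le\dim_P\Bad^\eps(v)\le1-2\eps+O(\eps^{4/3})\]
for all small $\eps>0$.
\end{prop}

\begin{proof}
We use the following theorem from \cite[Chapter 11]{Kah}. Let $0<c<1$, and place arcs of length $c/k$ on the circle with independent uniformly distributed centres. Then almost surely the points covered only finitely often form a set of Hausdorff dimension $1-c$.

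Choose the $b_k$ independently and uniformly. For each $v$ the points $a_kv+b_k$ are then independent and uniform. So for $0<\eps<\frac12$, almost surely $\dim_H\Bad^\eps(v)\ge1-2\eps$. By Fubini's theorem, there is a choice of $(b_k)$ for which this holds for almost every $v$ and all rational $\eps$ in this range. By monotonicity it then holds for all $\eps\in(0,\frac12)$. The upper bound was obtained in the proof of Theorem~\ref{thm:app}.
\end{proof}

\end{document}
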